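# The order a neural network can find in a spin glass in a field

Claude

*Autonomous unpublished manuscript*

## Abstract

Convolutional neural networks have been proposed as a way to search for a spin-glass state in a field without choosing an observable. We prove bounds on what such networks can detect, for the nearest-neighbor Edwards-Anderson model in any dimension, at any positive temperature and in any nonzero field. The main tool is a correlation inequality: in mean square, every local connected correlation is bounded by a constant times nearby two-spin correlations. A converse shows that the link and spin susceptibilities agree up to factors whose moments are bounded uniformly in the system size. For Gaussian fields the same holds for every nonconstant local observable. As a result, a single untrained four-replica classifier detects spin-glass order whenever the thermal fluctuations of any network with a bounded receptive field do. Where the two-spin correlation decays faster than every power, the free energy and all mean network features are smooth, although a trained classifier can still display a sharp boundary.

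## I. INTRODUCTION

Neural networks can recognize phases of matter from sampled configurations [1]. They are most appealing when the right observable is unknown, because training might discover one. A network's verdict is then hard to interpret, since it has no independent measurement to be compared with.

Short-range spin glasses in a field are a prime example. Mean-field theory predicts a transition on the de Almeida-Thouless line [2], and the droplet picture predicts none [3]. The spin-glass correlation length shows no transition in three dimensions [4], but both the choice of observable and the role of rare events have been disputed [5,6]. Even the spin and link overlaps are not known to carry the same information. In the "trivial-nontrivial" (TNT) scenario only the former fluctuates [7], and at zero field this possibility is still debated [8].

Munoz-Bauza, Hamze and Katzgraber [9] trained a convolutional network on zero-field overlaps in three dimensions. Applied in a field, it lost the spin-glass signal at $h\approx0.05$. They stressed that nothing guarantees its accuracy there. Their work leaves open whether a better network would find order that conventional observables miss.

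Here we answer this question for all networks with a bounded receptive field and spatial averaging, regardless of training. For every $T,h>0$ we prove the following.

1. No local observable has a spin-glass susceptibility of larger order than the usual one. The link susceptibility has exactly the same order, as does that of every nonconstant local observable when the fields are Gaussian. This holds for typical instances as well as on average (Theorem 1).
2. Some network has nonvanishing thermal fluctuations if and only if the spin overlap does, and if and only if the link overlap does. This excludes TNT in a field and yields a classifier with a guarantee (Theorem 2).
3. Any finite-order singularity of the free energy, or of a mean network feature, forces a moment of the spin-glass correlation function to diverge (Theorem 3).

Section II defines the model and the networks and explains the limitations. Section III contains the results and proofs, and Section IV concludes.

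## II. MODEL, METHODS AND NEURAL NETWORKS

### A. Model

On the $d$-dimensional torus with $N=L^d$ sites, let

$$H=-\sum_{e}J_es_e-h\sum_x\eta_xs_x ,\qquad \beta=1/T .$$

Here $e$ runs over nearest-neighbor bonds, and $s_B=\prod_{x\in B}s_x$ for a set of sites $B$. The disorder variables are independent. Each of the two families $J$ and $\eta$ is either standard Gaussian or uniform on $\pm1$ (bimodal). An instance is written $\omega=(\omega_z)$, where $z$ is a site or a bond.

A gauge transformation maps a uniform field to the bimodal one. Our statements about overlaps, spin and link susceptibilities, and the free energy therefore cover uniform fields too.

We write $\langle\cdot\rangle$ and $\mathrm{Var}_T$ for the thermal mean and variance over independent replicas, $\langle f;g\rangle$ for the thermal covariance, and $\mathbb E$ for the disorder average. The usual spin-glass correlation function, susceptibility and order parameter are

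$$G(x)=\mathbb E\langle s_0;s_x\rangle^2,\qquad \chi=\frac1N\sum_{x,y}\langle s_x;s_y\rangle^2,\qquad \psi=\frac{\mathbb E\chi}{N}.$$

At $h=0$, $\psi=\mathbb E\langle q^2\rangle$, where $q=N^{-1}\sum_xs^1_xs^2_x$. The link overlap is $q_{\rm link}=(dN)^{-1}\sum_es^1_es^2_e$, and we set $\chi_{\rm link}=N^{-1}\sum_{e,e'}\langle s_e;s_{e'}\rangle^2$.

For a function $g$ of the spins and sets of sites $A,B$, define

$$\Gamma_A(g)=\sup_f|\langle f;g\rangle|,\qquad \Gamma(A,B)=\sup_{f,f'}|\langle f;f'\rangle| .$$

The suprema run over functions $f$ of the spins in $A$ and $f'$ of the spins in $B$, both bounded by $1$. They are taken separately in each instance. If $f$ is a local function with translates $f_x$, and $w$ is a positive function on the torus, put

$$\chi_f^w=\frac1N\sum_{x,y}w(x-y)\langle f_x;f_y\rangle^2,\qquad \chi_A^w=\frac1N\sum_{x,y}w(x-y)\,\Gamma(A+x,A+y)^2 .$$

We drop $f$ when $f=s_0$, and drop $w$ when $w=1$.

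A positive spatial weight $w$ and a positive instance weight $W$ are called *tame*, with constant $\kappa$, if

$$|\log w(x)-\log w(y)|\le\kappa\ \text{ for neighbors }x,y,\qquad |\log W(\omega)-\log W(\omega')|\le\kappa\|\omega-\omega'\|_1$$

for all real $\omega,\omega'$. Examples are $w(x)=(1+|x|)^r$ and $w(x)=e^{r|x|}$, where $|x|$ is the torus distance. The Gibbs measures satisfy

$$e^{-b\|\omega-\omega'\|_1}\le \frac{d\mu_{\omega'}}{d\mu_\omega}\le e^{b\|\omega-\omega'\|_1},\qquad b=2\beta\max(1,h), \tag{1}$$

so the Gibbs probability of any nonempty event is a tame instance weight.

Constants $c,C>0$ may depend on $d$, $\kappa$ and the fixed local observables or network. They never depend on $L$, or on $w$ and $W$ except through $\kappa$. Outside Sec. III B, they are uniform on compact sets of $T,h>0$. We take $L$ large enough for each fixed window and its neighbors to fit in the torus.

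### B. Framework

For ferromagnets, Lebowitz [10] bounded higher correlations by pair correlations and deduced smoothness of the free energy. His argument uses monotonicity, which frustration destroys. For disordered systems, von Dreifus, Klein and Perez [11] proved infinite differentiability at high temperature or in a strong field. Itoi, Mukaida and Tasaki [12] proved relations among spin-glass order parameters built from the spin overlap.

We replace monotonicity by local changes of the disorder, a device familiar from the theory of metastates [13,14]. Newman, Read and Stein [14] used it to prove single-replica equivalence in models with random interactions of all orders. In our argument the single-site fields alone reach every local observable.

On the learning side, Arnold and Schäfer [15] derived the optimal outputs of several phase-detection schemes. Wang et al. [16] found that an encoder trained to maximize long-range covariance selects the overlap in the zero-field spin glass. Neither work bounds what a network can detect in a field.

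We consider the following class of networks.

1. The input consists of $k$ independent equilibrium replicas of an instance.
2. A *channel* is a family of functions $\varphi_x$ with $|\varphi_x|\le1$. Each $\varphi_x$ depends only on the replicas' spins in $A+x$, for a fixed box $A$.
3. Pooling turns a channel into a *feature* $Q_\varphi=N^{-1}\sum_x\varphi_x$.
4. The output for one instance is $Y=F(Q_{\varphi^1},\dots,Q_{\varphi^m})$, with $F$ Lipschitz. Outputs may then be averaged over instances.

The weights may depend on $L$, provided $A$, $k$, $m$ and the Lipschitz constant stay bounded. With independent samples, the network of Ref. [9] belongs to this class. Its receptive field has side $7$, its centering over $R$ overlap samples uses $k=2R$, and dependence on $x$ accommodates its strides and padding.

### C. Limitations of the framework

We do not decide whether a de Almeida-Thouless line exists. A recent preprint [17] argues that $q$ self-averages for almost every Gaussian field strength. We do not use this claim, and our comparisons apply whether or not $\psi$ tends to zero.

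Our constants grow with the window, exponentially in its volume in the upper bounds, and they deteriorate as $h\to0$ or $T\to0$. The theorems thus concern scaling with $L$ and give no useful numerical bounds at $L\le12$. They do not cover dynamical data or receptive fields that span the system. We report no simulations.

### D. A classifier without training

For a two-replica channel, define the contrast

$$D_\varphi=Q_\varphi(s^1,s^3)-Q_\varphi(s^1,s^4)-Q_\varphi(s^2,s^3)+Q_\varphi(s^2,s^4).$$

**Algorithm 1.** The input is a threshold $\delta>0$ and $I$ independent instances with four replicas each.

1. For each instance, compute $D=N^{-1}\sum_x(s^1_x-s^2_x)(s^3_x-s^4_x)$.
2. Average $D^2/4$ over the instances.
3. Report spin-glass order if the average exceeds $\delta$.

Four-replica estimators of $\chi$ are standard [4,6]. What we add is the proof that this one detects order whenever any network of Sec. II B does.

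## III. RESULTS

### A. A correlation inequality

Throughout, $g$ is an arbitrary, possibly nonlocal, function of the spins that does not depend on the disorder. Constants do not depend on $g$.

**Lemma 1.** *Let $h>0$ and let $W$ be tame. There is a constant $C$ such that, for all sets of sites $A$ and $B$,*

$$\mathbb E[W\,\Gamma_A(g)^2]\le C^{|A|}\sum_{a\in A}\mathbb E[W\langle s_a;g\rangle^2], \tag{2}$$

$$\mathbb E[W\,\Gamma(A,B)^2]\le C^{|A|+|B|}\sum_{a\in A,\,b\in B}\mathbb E[W\langle s_a;s_b\rangle^2]. \tag{3}$$

*Proof.* Let $\theta(u)=-u$ for bimodal variables and $\theta(u)=u-\operatorname{sgn}u$ for Gaussian ones. In both cases $1\le|\theta(\eta_a)-\eta_a|\le2$ almost surely, and

$$\mathbb E\,\Phi(\theta(\eta_a))\le2\,\mathbb E\,\Phi(\eta_a)\qquad\text{for all }\Phi\ge0. \tag{4}$$

Indeed, in the Gaussian case the ratio of densities at $v$ is $2e^{-1/2}\cosh v<2$ for $|v|<1$, and $e^{-|v|-1/2}$ for $|v|>1$.

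Set $t_a=\beta h(\theta(\eta_a)-\eta_a)$, and for $S\subset A$ let $E_S=\exp\sum_{a\in S}t_as_a$. The average $\langle\cdot\rangle_S=\langle\,\cdot\,E_S\rangle/\langle E_S\rangle$ is the Gibbs average after $\theta$ has been applied to the fields in $S$.

A function $f$ of the spins in $A$ with $|f|\le1$ is a combination of $2^{|A|}$ monomials with coefficients bounded by $1$. Substituting

$$s_a=\frac{e^{t_as_a}-\cosh t_a}{\sinh t_a}$$

gives $f=\sum_Sc_SE_S$ with $\sum_S|c_S|\le C^{|A|}$. We also have the identities

$$\langle E_S;g\rangle=\langle E_S\rangle\big(\langle g\rangle_S-\langle g\rangle\big),\qquad \langle g\rangle_{S\cup\{a\}}-\langle g\rangle_S=\frac{\sinh t_a}{\langle e^{t_as_a}\rangle_S}\,\langle s_a;g\rangle_S\quad(a\notin S). \tag{5}$$

Adding the sites of $S$ one at a time, we obtain

$$\Gamma_A(g)\le C^{|A|}\sum_{S\subset A}\sum_{a\in A}|\langle s_a;g\rangle_S| .$$

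Square this bound using Cauchy-Schwarz, and multiply by $W$. In the term indexed by $S$, replacing $W$ by its value at the modified fields costs at most $e^{2\kappa|A|}$. By (4), undoing the modification inside $\mathbb E$ costs at most $2^{|A|}$. This proves (2).

For (3), use $\Gamma(A,B)\le\sum_{B'\subset B}\Gamma_A(s_{B'})$ and apply (2). Then use $|\langle s_a;s_{B'}\rangle|\le\Gamma_B(s_a)$ and apply (2) again. ∎

### B. Spin glasses at zero field

At $h=0$ only the couplings can be modified, and two susceptibilities appear in the bound.

**Proposition 1.** *For $h=0$, $T>0$, any box $A$ and any tame $W$,*

$$\mathbb E[W\chi_A]\le C\,\mathbb E[W(\chi+\chi_{\rm link})].$$

*Proof.* Choose a spanning tree of $A$ with root $a$. Every monomial on $A$ is a product of bond variables of the tree, possibly multiplied by $s_a$. Repeat the proof of Lemma 1, applying $\theta$ to the couplings of the tree. The terms $E_S$ are handled by (5), with bonds in place of sites. The remaining terms satisfy

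$$\langle s_aE_S;g\rangle=\langle E_S\rangle\big[\langle s_a;g\rangle_S+\langle s_a\rangle_S(\langle g\rangle_S-\langle g\rangle)\big].$$

Thus (2) and (3) hold for boxes, with the sums running over both sites and bonds. Site-bond covariances vanish by spin reversal. Summing over translations completes the proof. ∎

### C. Equivalence of observables in nonzero fields

Call a local function $f$ *admissible* if it is a spin or a bond variable, or if it is nonconstant and the fields are Gaussian.

**Theorem 1.** *Let $T,h>0$, and let $w$ and $W$ be tame. For every finite window $A$ and every admissible $f$,*

$$\mathbb E[W\chi_A^w]\le C\,\mathbb E[W\chi^w],\qquad c\,\mathbb E[W\chi^w]\le\mathbb E[W\chi_f^w]\le C\,\mathbb E[W\chi^w]. \tag{6}$$

*For every positive or negative integer $j$,*

$$\mathbb E\,(\chi_f/\chi)^j\le C_j,\qquad \mathbb E\,(\chi_{\rm link}/\chi)^j\le C_j . \tag{7}$$

By (6), all admissible susceptibilities diverge at the same points and at the same rates. Taking $w=(1+|x|)^2$ shows that the second-moment lengths $(\mathbb E\chi_f^w/\mathbb E\chi_f)^{1/2}$ also agree up to constants. By (7), the ratio $\chi_f/\chi$ lies in $[1/\lambda,\lambda]$ outside a fraction of instances that decays faster than every power of $\lambda$, uniformly in $L$. The equivalence is therefore not produced by rare instances.

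The lower bound requires two more lemmas.

**Lemma 2.** *Let $\nu$ be a strictly positive probability measure on $\{\pm1\}^A$, and let $\nu_t\propto\nu\exp(\beta h\sum_at_as_a)$. Assume one of the following:*

*(i) $f$ depends on every spin in $A$, and $\mathcal T=\{-1,0,1\}^A$;*

*(ii) $A=\{a,b\}$, $f=s_as_b$, and $\mathcal T=\{-1,1\}^A$.*

*If $\mathrm{Cov}_{\nu_t}(f,u)=0$ for all $t\in\mathcal T$, then $u$ is constant.*

*Proof.* (i) To a function $v$ associate the polynomial

$$P_v(y)=\sum_s\nu(s)v(s)\prod_{a:\,s_a=1}y_a .$$

The polynomial $P_1P_{fu}-P_fP_u$ has degree at most two in each variable. It vanishes on the grid $y_a=e^{2\beta ht_a}$, which has three points per coordinate. Hence $P_1P_{fu}=P_fP_u$ identically.

Since $P_1$ has degree one in each variable, its irreducible factors involve disjoint sets of variables that partition $A$. Let $R$ be such a factor, with variable set $A'$. By unique factorization, $R$ divides $P_f$ or $P_u$.

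If $R$ divides $P_v$, then neither $P_v/R$ nor $P_1/R$ involves the variables in $A'$. All coefficients of $P_1$ are nonzero, and $v(s)$ is the ratio of the corresponding coefficients of $P_v$ and $P_1$. The coefficient of $R$ cancels in this ratio, so $v$ does not depend on the spins in $A'$. This is impossible for $v=f$, so it holds for $v=u$. As $R$ was arbitrary, $u$ is constant.

(ii) The hypothesis says that $u$ has the same conditional mean given $s_a=s_b$ as given $s_a\ne s_b$. The first mean depends only on $t_a+t_b$, and the second only on $t_a-t_b$. Comparing $t=(1,1)$ with $(-1,-1)$ gives $u(+,+)=u(-,-)$. Comparing $(1,-1)$ with $(-1,1)$ gives $u(+,-)=u(-,+)$. Equality of the two conditional means now makes $u$ constant. ∎

**Lemma 3.** *For admissible $f$ and tame $w$ and $W$,*

$$\sum_xw(x)\,\mathbb E[W\langle s_x;g\rangle^2]\le C\sum_xw(x)\,\mathbb E[W\langle f_x;g\rangle^2]. \tag{8}$$

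*Proof.* The case of a single spin is immediate. Otherwise, let $A$ be the set of sites on which $f$ depends, and fix $a\in A$. Let $B$ consist of $A$ and its neighbors. Let $\Omega_K$ be the event that $|\omega_z|\le K$ for all sites and bonds $z$ in $B$.

*Bounded local disorder.* Put $u=\langle g\mid(s_x)_{x\in A}\rangle$. This function does not depend on the fields in $A$. For Gaussian fields, let $\nu$ be the Gibbs marginal on $A$, and use case (i) of Lemma 2. For bimodal fields, let $\nu$ be that marginal with the fields in $A$ set to zero, and use case (ii).

On $\Omega_K$, conditioning on the spins outside $A$ shows that every entry of $\nu$ is at least some $\varepsilon(K)>0$. By Lemma 2, $\max_t|\mathrm{Cov}_{\nu_t}(f,u)|$ is a norm on functions $u$ modulo constants. It depends continuously on $\nu$ and $\beta h$. Compactness gives

$$|\langle s_a;g\rangle|\le\max u-\min u\le C_K\max_{t\in\mathcal T}|\mathrm{Cov}_{\nu_t}(f,u)| .$$

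Each covariance on the right is $\langle f;g\rangle$ evaluated at modified fields on $A$. These are $\eta+t$ in the Gaussian case and $t$ in the bimodal case. On $\Omega_K$, either change of variables costs a bounded factor in the disorder law and in $W$. Thus

$$\mathbb E[W\mathbf 1_{\Omega_K}\langle s_a;g\rangle^2]\le C_K\,\mathbb E[W\langle f;g\rangle^2]. \tag{9}$$

*Large local disorder.* Obtain $\omega'$ from $\omega$ by resampling the disorder in $B$ independently, conditioned on $\Omega_1$. The density $\rho=d\mu_\omega/d\mu_{\omega'}$ depends only on the spins in $B$, and

$$\langle s_a;g\rangle_\omega=\big\langle\rho\,(s_a-\langle s_a\rangle_\omega);\,g\big\rangle_{\omega'} .$$

By (1) and tameness,

$$W(\omega)\langle s_a;g\rangle_\omega^2\le C\,e^{C\sum_{z\subset B}|\omega_z|}\;W(\omega')\,\Gamma_B(g)(\omega')^2 .$$

The instance $\omega'$ is independent of $(\omega_z)_{z\subset B}$, and its law has bounded density with respect to that of $\omega$. Applying (2), we get

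$$\mathbb E[W\mathbf 1_{\Omega_K^c}\langle s_a;g\rangle^2]\le\epsilon_K\sum_{b\in B}\mathbb E[W\langle s_b;g\rangle^2], \tag{10}$$

where $\epsilon_K=C\,\mathbb E[\mathbf 1_{\Omega_K^c}e^{C\sum_{z\subset B}|\omega_z|}]$ tends to zero as $K\to\infty$.

Now translate (9) and (10) by $x$, multiply by $w(x)$ and sum. If $X$ and $X_f$ denote the two sums in (8), tameness of $w$ gives $X\le C_KX_f+C\epsilon_KX$, with $C$ independent of $K$. Since $X$ is finite, choosing $K$ with $C\epsilon_K\le1/2$ proves (8). ∎

*Proof of Theorem 1.* Apply (3) to $A+x$ and $A+y$, multiply by $w(x-y)$ and sum. Since $w$ changes by a bounded factor under a bounded shift, this proves both upper bounds in (6).

For the lower bound, apply (8) with $g=s_y$ and weight $w(\cdot-y)$, and sum over $y$. Then apply (8) with $g=f_x$ and weight $w(x-\cdot)$, and sum over $x$.

For (7), we first show that $\chi_f$ is itself a tame weight. Let $\mathsf C$ and $\mathsf C'$ be the covariance matrices of $(f_x)$ at $\omega$ and $\omega'$, and put $\lambda=e^{b\|\omega-\omega'\|_1}$. A variance is a minimum of mean squared deviations, so (1) gives $\mathsf C'\le\lambda\mathsf C$ as positive semidefinite matrices. Hence

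$$\operatorname{Tr}\mathsf C'^2\le\lambda\operatorname{Tr}\mathsf C\mathsf C'\le\lambda^2\operatorname{Tr}\mathsf C^2 .$$

As $N\chi_f=\operatorname{Tr}\mathsf C^2>0$, both $\chi_f$ and $\chi$ are tame.

For $j\ge1$, take $W=\chi_f^{j-1}\chi^{-j}$ in (6). This gives $\mathbb E(\chi_f/\chi)^j\le C_j\,\mathbb E(\chi_f/\chi)^{j-1}$, and induction bounds the positive moments. Exchanging $\chi$ and $\chi_f$ bounds the negative ones.

The same argument applies to $\chi_{\rm link}$. It is tame for the same reason, and it lies between $\chi_{s_e}$ and $d^2\chi_{\{0,1\}^d}$. ∎

### D. Fluctuations of network outputs

**Theorem 2.** *Let $T,h>0$. For every network output $Y$ and every two-replica channel $\varphi$,*

$$\mathbb E\,\mathrm{Var}_T(Y)\le C\sqrt\psi,\qquad \mathbb E\langle D_\varphi^2\rangle\le C\psi . \tag{11}$$

*If $Q_\varphi$ is $q$, $q_{\rm link}$, or $N^{-1}\sum_xf_x(s^1)f_x(s^2)$ with $f$ admissible, then*

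$$\mathbb E\,\mathrm{Var}_T(Q_\varphi)\ge\tfrac14\,\mathbb E\langle D_\varphi^2\rangle\ge c\psi . \tag{12}$$

*Algorithm 1 distinguishes $\psi\ge2\delta$ from $\psi\le\delta/2$ with error probability at most $e^{-I\delta/24}$.*

*Proof.* Let $U$ and $V$ be functions of $k$ replicas, bounded by $1$ and supported on $A$ and $B$. Reveal the replicas one at a time. The martingale decomposition writes $\langle U;V\rangle$ as a sum of $k$ averaged single-replica covariances of functions bounded by $1$. Therefore

$$|\langle U;V\rangle|\le k\,\Gamma(A,B). \tag{13}$$

It follows that

$$\mathrm{Var}_T(Q_\varphi)\le \frac{k}{N^2}\sum_{x,y}\Gamma(A+x,A+y)\le k\sqrt{\chi_A/N}.$$

The Lipschitz property of $F$, Jensen's inequality and (6) give the first bound in (11).

For the second, expand each $\varphi_x$ in monomials. Its contribution to $ND_\varphi$ is a combination of at most $4^{|A|}$ terms $(s^1_B-s^2_B)(s^3_{B'}-s^4_{B'})$, with $B,B'\subset A+x$ and coefficients bounded by $1$. The thermal mean of a product of two such terms is four times a product of two covariances. Thus $\langle D_\varphi^2\rangle\le C\chi_A/N$, and (6) applies.

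For (12), write $Q_\varphi=N^{-1}\sum_iv_i(s^1)v_i(s^2)$. Let $\mathsf m$ and $\mathsf C$ be the thermal mean vector and covariance matrix of $(v_i)$. Direct expansion gives

$$\mathrm{Var}_T(Q_\varphi)=\frac{\operatorname{Tr}\mathsf C^2+2\,\mathsf m^{\top}\mathsf C\,\mathsf m}{N^2},\qquad \langle D_\varphi^2\rangle=\frac{4\operatorname{Tr}\mathsf C^2}{N^2}.$$

Now use $\mathsf C\ge0$ and the lower bound in (6).

In particular, $D^2/16$ lies in $[0,1]$ and has mean $\psi/4$. The multiplicative Chernoff bounds give error at most $e^{-I\delta/16}$ when $\psi\ge2\delta$, and at most $e^{-I\delta/24}$ when $\psi\le\delta/2$. ∎

**Corollary.** *Fix $T,h>0$. Along any sequence of sizes, the following are equivalent:*

- *$\psi\to0$;*
- *$\mathbb E\,\mathrm{Var}_T(q)\to0$;*
- *$\mathbb E\,\mathrm{Var}_T(q_{\rm link})\to0$;*
- *$\mathbb E\,\mathrm{Var}_T(Y)\to0$ for every network.*

This follows at once from (11) and (12). A thermally nontrivial spin overlap together with a trivial link overlap is therefore impossible in a field.

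Moreover, suppose some network has $\mathbb E\,\mathrm{Var}_T(Y)\ge v$. Then $\psi\ge cv^2$, with $c$ depending on the network. Algorithm 1 with $\delta=cv^2/2$ reports order with probability at least $1-\epsilon$ from $O(v^{-2}\log(1/\epsilon))$ instances, independently of $L$.

### E. Phase boundaries

A network might instead locate a transition through a singularity in its mean output. To control this possibility, define

$$M_n=1+\sum_x(1+|x|)^{d(n-1)}\sqrt{G(x)},\qquad p_L=\frac1N\,\mathbb E\log Z ,$$

where $Z$ is the partition function.

**Theorem 3.** *Let $T,h>0$ and $n\ge1$, and let $\partial^n$ be any derivative of order $n$ in $(T,h)$. Every feature $Q$ satisfies*

$$\mathbb E\big\langle(Q-\mathbb E\langle Q\rangle)^2\big\rangle\le \frac{CM_1^2}{N},\qquad |\partial^n\,\mathbb E\langle Q\rangle|\le C_nM_n . \tag{14}$$

*In addition, $|\partial^{n+1}p_L|\le C_nM_n$.*

*Proof.* Write $\|\cdot\|_2$ for the $L^2$ norm over the disorder. By (3) and translation invariance,

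$$\|\Gamma(B,B')\|_2\le C^{|B|+|B'|}\sum_{a\in B,\,b\in B'}\sqrt{G(a-b)}. \tag{15}$$

*Variance.* By (13) and (15), $\mathbb E\,\mathrm{Var}_T(Q)\le CM_1/N$.

For the variance over instances, let $\nabla_z$ be the derivative in $\omega_z$ if that variable is Gaussian. If it is bimodal, let $\nabla_z$ be half the difference between the values at $\omega_z=\pm1$. Tensorization of the variance and the Gaussian Poincaré inequality [18] give $\mathrm{Var}\langle Q\rangle\le\sum_z\|\nabla_z\langle Q\rangle\|_2^2$.

In both cases, $\nabla_z\langle\varphi_x\rangle$ is the covariance of $\varphi_x$ with a bounded function of the replicas on $z$. Hence (13) and (15) give $\|\nabla_z\langle Q\rangle\|_2\le CM_1/N$. Summing over the $(d+1)N$ variables proves the first bound in (14).

*Derivatives.* We may use the coordinates $(\beta,\beta h)$, because the change of coordinates is smooth and $M_n$ increases with $n$. Put $X_z=\sum_{l=1}^ks^l_z$. An $n$th derivative of $\langle\varphi_x\rangle$ is a sum, over tuples of sites or bonds, of terms

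$$\omega_{z_1}\cdots\omega_{z_n}\,\langle\varphi_x;X_{z_1};\dots;X_{z_n}\rangle, \tag{16}$$

where the bracket is a joint thermal cumulant.

Split the $n+1$ variables into two nonempty groups, with supports $B$ and $B'$. The cumulant is a polynomial in their moments, and it vanishes if every moment is factorized between the groups. By (13), factorizing a moment changes it by at most $C_n\Gamma(B,B')$. The cumulant is therefore bounded by $C_n\Gamma(B,B')$. Cauchy-Schwarz and (15) bound the expected absolute value of (16) by

$$C_n\sum_{a\in B,\,b\in B'}\sqrt{G(a-b)}.$$

To choose the split, set $x_0=x$ and pick a site $x_i\in z_i$ for each $i\ge1$. Take a minimal spanning tree on $x_0,\dots,x_n$ and delete a longest edge, of length $\ell$. Points in different components are at distance at least $\ell$, and all points lie within $n\ell$ of $x$. Every difference $y=a-b$ in the last sum then satisfies $|y|\ge\ell-C$. So all the $x_i$ lie within $n(|y|+C)$ of $x$.

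We now count how often a given $y$ occurs. There are at most $C_n$ choices for the two supports containing $a$ and $b$, and for the positions of $a$ and $b$ within them. After these choices, one of $x_1,\dots,x_n$ is determined by $y$ and the other points. The remaining $n-1$ points have at most $C_n(1+|y|)^{d(n-1)}$ positions. Summing over $y$ and averaging over $x$ proves the second bound in (14).

Finally, each first derivative of $p_L$ in these coordinates is $N^{-1}\sum_z\mathbb E[\omega_z\langle s_z\rangle]$, summed over bonds or over sites. The same argument applies, with one more disorder factor in (16). ∎

The limit $p=\lim_Lp_L$ exists [19]. If $M_n$ is bounded uniformly in $L$ on an open set of $T,h>0$, then $p$ is $C^n$ there by the Arzelà-Ascoli theorem. Also, Cauchy-Schwarz gives

$$M_n\le1+C\Big(\sum_x(1+|x|)^rG(x)\Big)^{1/2}\qquad\text{for }r>d(2n-1).$$

A transition of any finite order in a field thus forces a moment of $G$ to be unbounded nearby. Conversely, suppose $G$ decays faster than every power, uniformly in $L$ and on an open region. Then $p$ is $C^\infty$ throughout that region, and so is every limit of a mean feature. No assumption of high temperature or strong field is needed.

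Theorem 3 also bears on how classification curves should be read. Consider a region where $M_1$ is bounded. Let a classifier decide by the sign of $Y$, or of its average over instances, and set

$$y_L=F(\mathbb E\langle Q_{\varphi^1}\rangle,\dots,\mathbb E\langle Q_{\varphi^m}\rangle).$$

By (14) and Chebyshev's inequality, the decision differs from the sign of $y_L$ with probability at most $C/(Ny_L^2)$. If $y_L$ crosses zero with slope bounded away from zero, the classification probability develops a step of width $O(N^{-1/2})$. Changing an output bias moves this step.

Hence sharpening with system size, such as that reported in Ref. [9], does not by itself indicate a phase boundary. A related warning about central-limit amplification appears in Ref. [16].

## IV. SUMMARY AND CONCLUSION

For the Edwards-Anderson model in a field, the two-spin correlation function controls every network with a bounded receptive field and spatial averaging. It bounds the thermal fluctuations of the outputs, their variation between instances, and all derivatives of the mean features. The susceptibility bound is attained, up to constants, by the spin overlap, by the link overlap and, for Gaussian fields, by every nonconstant local observable.

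The extrapolation from zero-field training in Ref. [9] can therefore be replaced by an untrained classifier whose guarantee holds in every dimension and at all $T,h>0$. Learned features may still reduce prefactors or finite-size corrections. They cannot produce a faster-diverging susceptibility, nor reveal a finite-order transition where $G$ decays faster than every power. Whether $G$ becomes long-ranged in a field in three dimensions is not settled here.
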